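\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\orb}{\mathrm{orb}}

\title{Ball quotient structures on the projective plane,\\ one curve at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2026, Tan proved that exactly two ball quotient structures on $\PP^2$ have a branch
divisor with smooth, pairwise transverse components. This paper gives a shorter proof.
Each branch curve, taken by itself, satisfies an identity whose terms are non-negative and
whose total is $d(3-2d)$, where $d$ is the degree of the curve. The identity forces the
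curve to be a line of weight 2 or 3, and then determines the arrangement.
\end{abstract}

\section{Introduction}

It goes back to Poincar\'e \cite{Poi} that points of $\PP^1$ with weights
$b_1,\dots,b_k\ge 2$ are the branch data of a quotient of the disc exactly when
$\sum(1-1/b_i)>2$. In dimension 2 the answer is far more rigid. Call
$D=\sum(1-1/b_i)C_i$ a \emph{ball quotient divisor} on a surface $X$ if
$X\cong\BB^2/\Gamma$ for a lattice $\Gamma<\mathrm{PU}(1,2)$ and the quotient map is
branched along the curves $C_i$ with indices $b_i$. The integer $b_i$ is the
\emph{weight} of $C_i$.

\paragraph{Two examples.}
Let $D_Q$ be the complete quadrilateral
\[
  z_0z_1z_2\,(z_0-z_1)(z_1-z_2)(z_0-z_2)=0,
\]
with weight 3 on the coordinate lines and weight 2 on the other three. Let $D_H$ be the
dual Hesse arrangement
\[
  (z_0^3-z_1^3)(z_1^3-z_2^3)(z_0^3-z_2^3)=0,
\]
with weight 2 on all nine lines. The first occurs among the ball quotients of
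Deligne--Mostow \cite{DM}, and both were known to H\"ofer \cite{Hof}. The purpose of this
paper is to give a simpler proof of the following classification.

\begin{theorem}[Tan \cite{Tan}]\label{main}
Suppose that the components of an orbifold divisor $D$ on $\PP^2$ are smooth and pairwise
normal-crossing. Then $D$ is a ball quotient divisor if and only if it is projectively
equivalent to $D_Q$ or to $D_H$.
\end{theorem}

Here \emph{pairwise normal-crossing} means that any two components are transverse wherever
they meet. Several components may pass through one point.

\paragraph{Methods.}
The proof in \cite{Tan} computes the defect $3c_2-c_1^2$ of the surface, and a
proportionality defect for each branch curve, from tables of local coefficients based on
the Shephard--Todd classification. A weighted combination of the defects shows that the
components are lines. Estimates and case analysis according to the number of lines, together
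with the ampleness of $K_{\PP^2}+D$, complete the classification.

The argument below looks only at a single component $C$, of degree $d$ and weight $b$,
and at a curve $M$ above it in a smooth ball quotient. Let $t$ be the number of triple
points of $D$ on $C$. The inequality $M^2<0$ gives $t>d^2$, and the equality
$\chi(M)=2M^2$ can be written as
\[
  \sum_{x\text{ double}}\Big(1-\frac1{m_x}\Big)+\sum_{x\text{ triple}}\frac1{m_x}
  +(t-d^2)\Big(1-\frac2b\Big)=d(3-2d),
\]
where $m_x$ is the ramification index of $M\to C$ over $x$. The left side is positive,
so $d=1$. The same two facts give $b\le3$ and then the arrangement. Thus the ``only if''
direction needs no Chern numbers of surfaces, no ampleness, no classification of
reflection groups, and no division into cases by the number of lines. The ``if''
direction is, as in \cite{Tan}, a short computation with the uniformization theorem of
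Kobayashi--Nakamura--Sakai. No result of \cite{Tan} is assumed.

\paragraph{Historical context.}
The equality $\chi(M)=2M^2$ is Enoki's relative proportionality \cite[B.1]{BHH}. Its
use on branch curves belongs to the theory of Hirzebruch and H\"ofer \cite{BHH,Hof} and to
Holzapfel's orbital invariants \cite{Hol}. Panov \cite{Pan} has analogous curve-by-curve
relations for flat metrics, and Nakano--Matsukawa \cite{NM} apply proportionality to
branch curves on planes inside four-dimensional ball quotients. The count of mirrors that
computes $M^2$ below also appears in \cite{Tan}, and the displayed identity is
equivalent to the vanishing of the curve defect there. The contribution of this paper is
the observation that, in this form and combined with the sign of $M^2$, the identity
suffices for the whole classification.

\paragraph{Structure of paper.}
Section~\ref{sec:background} describes the local models. Section~\ref{sec:constraints}
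proves the identity, on an arbitrary smooth compact surface, and
Section~\ref{sec:plane} deduces Theorem~\ref{main}.

\section{Background}\label{sec:background}

\paragraph{Conventions.}
The topological Euler characteristic is written $\chi$. A \emph{mirror} of a finite group
$G<\mathrm{GL}_2(\CC)$ is a line fixed pointwise by some element other than $1$. A divisor
$D=\sum(1-1/b_i)C_i$ on a smooth surface $X$ is an \emph{orbifold divisor} if, near each
point $x$, the pair $(X,D)$ is isomorphic to the germ at the origin of a quotient
$\CC^2/G_x$ with its branch divisor. The finite linear group $G_x$ is the \emph{local
group}. A ball quotient divisor is an orbifold divisor: after a point of $\BB^2$ is moved
to the origin, its stabilizer is a finite subgroup of $\mathrm U(2)$. In these charts the
mirrors are complex geodesics.

\medskip
The following lemma contains all the local information needed. Its proof is the classical
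Jacobian count of invariant theory (cf.\ \cite{ST}).

\begin{lemma}\label{local}
Let $G<\mathrm{GL}_2(\CC)$ be finite, with quotient map $q$. Suppose that $\CC^2/G$ is
smooth at $q(0)$, and that the branch divisor there consists of $r$ smooth, pairwise
transverse branches $C_1,\dots,C_r$ of weights $b_1,\dots,b_r$. Then $r\le3$, and $G$ is
trivial if $r=0$. Moreover:
\begin{enumerate}
\item[\textup{(1)}] If $r=1$, one mirror lies over $C_1$, and it maps to $C_1$ with
degree $1$.
\item[\textup{(2)}] If $r=2$, one mirror lies over $C_1$, it maps to $C_1$ with degree
$b_2$, and $|G|=b_1b_2$.
\item[\textup{(3)}] If $r=3$, there is a positive integer $m$ with
\[
  \frac2m=\frac1{b_1}+\frac1{b_2}+\frac1{b_3}-1.
\]
Exactly $m/b_i$ mirrors lie over $C_i$, each maps to $C_i$ with degree $m$, and $|G|=m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Jacobian of $q$ vanishes to order $b_i-1$ along each mirror over $C_i$, and nowhere
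else. If $r\le1$, then $q$ is locally a connected covering of a bidisc branched at most
along one axis. In suitable coordinates it is therefore the identity or
$(z,w)\mapsto(z^{b_1},w)$.

Let $r\ge2$, and let $n_i$ be the number of mirrors over $C_i$. Let $F_i$ be the product
of the $b_i$-th powers of their linear equations, a form of degree $k_i=b_in_i$. A local
equation of $C_i$ pulls back to an invariant function $u_iF_i$ with $u_i$ a unit. Its
lowest-order term $u_i(0)F_i$ is invariant too, so $F_i$ itself descends to a local
equation of $C_i$.

By transversality, $F_i$ and $F_j$ are coordinates on the quotient whenever $i\ne j$, and
in these coordinates $q=(F_i,F_j)$. Hence $|G|=\deg q=k_ik_j$, and each mirror over $C_i$
maps to $C_i$ with degree $k_j$. The Jacobian of $(F_1,F_2)$ is a form of degree
$k_1+k_2-2$, so counting its zeros gives
\[
  k_1+k_2-2=\sum_{i=1}^r(k_i-n_i).
\]
For $r=2$ this says $n_1=n_2=1$, which proves (2). For $r\ge3$, the equations
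$k_ik_j=|G|$ force all the $k_i$ to have a common value $m$, and the count becomes
$2-2/m=\sum_i(1-1/b_i)$. Each summand is at least $\frac12$, so $r=3$ and (3) follows.
\end{proof}

\begin{notation}\label{notation}
By Lemma~\ref{local}, an orbifold divisor with smooth, pairwise normal-crossing components
has only double points $[b_1,b_2]$ and triple points $[b_1,b_2,b_3]$, labelled here by
their weights. For a singular point $x$ of the divisor on a given component $C$, let $m_x$
be the degree with which a mirror over $C$ maps to $C$ in the local model at $x$. At a
double point, $m_x$ is the weight of the other component. At a triple point it is the
integer $m$ of Lemma~\ref{local}(3). In particular,
\[
  m_x=4,\ 6,\ 12\qquad\text{for $x$ of type}\qquad [2,2,2],\ [2,2,3],\ [2,3,3],
\]
and the type $[3,3,3]$ does not occur.
\end{notation}

\section{Numerical constraints on a branch curve}\label{sec:constraints}

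\subsection{Proportionality for curves}

\begin{lemma}[Enoki; see {\cite[B.1]{BHH}}]\label{enoki}
Let $Y$ be a compact quotient of $\BB^2$ by a torsion-free lattice, and let $M\subset Y$
be a smooth compact curve that is locally a complex geodesic. Then $\chi(M)=2M^2<0$.
\end{lemma}

\begin{proof}
Choose ball coordinates in which $M$ is locally $\{w=0\}$. Along $M$ the invariant metric
is
\[
  \frac{|dz|^2}{(1-|z|^2)^2}+\frac{|dw|^2}{1-|z|^2}.
\]
So the curvature form of the tangent bundle of $M$ is negative, and is twice that of the
normal bundle. Integrate over $M$.
\end{proof}

\begin{proposition}\label{key}
Let $D$ be a ball quotient divisor on a smooth compact surface $X$, with smooth, pairwise
normal-crossing components. Let $C$ be a component of weight $b$ containing $t$ triple
points of $D$. Then, with sums taken over the singular points of $D$ on $C$,
\begin{equation}\label{eq:negative}
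  \chi(C)-\sum_x\Big(1-\frac1{m_x}\Big)
  \;=\;2\bigg(\frac{C^2-t}{b}+\sum_{x\text{ \rm triple}}\frac1{m_x}\bigg)\;<\;0.
\end{equation}
Consequently $t>C^2$, and
\begin{equation}\label{eq:identity}
  \sum_{x\text{ \rm double}}\Big(1-\frac1{m_x}\Big)+\sum_{x\text{ \rm triple}}\frac1{m_x}
  +(t-C^2)\Big(1-\frac2b\Big)=\chi(C)-C^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $X=\BB^2/\Gamma$. By Selberg's lemma, $\Gamma$ has a torsion-free normal subgroup
$\Lambda$ of finite index. Put $Y=\BB^2/\Lambda$. Near each point of $Y$, the finite map
$p:Y\to X$ is a quotient map as in Lemma~\ref{local}. Let $M$ be an irreducible component
of $p^{-1}(C)$, and let $N$ be the degree of $M\to C$.

Some $g\ne1$ in $\Gamma/\Lambda$ fixes an open piece of $M$ pointwise, and hence all of
$M$. A non-trivial linear map of $\CC^2$ fixes at most one line pointwise, so near each of
its points $M$ is a single mirror. Thus Lemma~\ref{enoki} applies to $M$.

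By Lemma~\ref{local}, the map $M\to C$ is ramified only over the singular points $x$ of
$D$. Over such a point lie $N/m_x$ points of $M$, each with ramification index $m_x$. By
Riemann--Hurwitz, $\chi(M)/N$ is the left side of \eqref{eq:negative}.

Next write $p^*C=b(M+M')$, where $M'$ is the sum of the other components of $p^{-1}(C)$.
By Lemma~\ref{local} again, $M'$ can meet $M$ only over triple points. At each point of
$M$ over a triple point $x$, it consists of $m_x/b-1$ mirrors transverse to $M$. The
projection formula gives
\[
  N\,C^2=M\cdot p^*C
  =b\bigg(M^2+\sum_{x\text{ triple}}\frac N{m_x}\Big(\frac{m_x}b-1\Big)\bigg),
\]
so $2M^2/N$ is the middle expression in \eqref{eq:negative}. Lemma~\ref{enoki} now
proves \eqref{eq:negative}. The inequality in \eqref{eq:negative} implies $t>C^2$, and
the equality rearranges to \eqref{eq:identity}.
\end{proof}

\subsection{The uniformization theorem}

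For an orbifold divisor $D$ on $X$, put
\[
  \chi^{\orb}(X,D)=\sum_{n\ge1}\frac1n\,\chi\big(\{x\in X:|G_x|=n\}\big).
\]
The next theorem is used only to verify the two examples.

\begin{theorem}[Kobayashi--Nakamura--Sakai {\cite{KNS,Kob}}; see also
{\cite[Theorem A]{CGG}}]\label{kns}
Let $D$ be an orbifold divisor on a smooth projective surface $X$. If $K_X+D$ is ample and
$(K_X+D)^2=3\chi^{\orb}(X,D)$, then $D$ is a ball quotient divisor.
\end{theorem}

\section{The classification on $\PP^2$}\label{sec:plane}

\emph{Proof outline.}\enspace
Proposition~\ref{examples} checks the two examples. Proposition~\ref{lines} shows that
only lines of weights 2 and 3 can occur. A line of weight 3 then leads to $D_Q$
(Proposition~\ref{quadrilateral}), and the absence of one leads to $D_H$
(Proposition~\ref{hesse}).

\begin{proposition}\label{examples}
Both $D_Q$ and $D_H$ are ball quotient divisors.
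\end{proposition}

\begin{proof}
The singular points of $D_Q$ are three of type $[2,3]$, three of type $[2,3,3]$ and one of
type $[2,2,2]$, with three on each line. Those of $D_H$ are twelve of type $[2,2,2]$, with
four on each line. These three types are the branch divisors of the reflection groups
$\mu_2\times\mu_3$, $G_7$ and $G(4,2,2)$, of orders $6$, $144$ and $16$ \cite{ST}. So
$D_Q$ and $D_H$ are orbifold divisors. Their complements have Euler characteristics $2$ and
$9$. Adding the contributions of the punctured lines and of the singular points gives
\[
  \chi^{\orb}(\PP^2,D_Q)=2-\frac32-\frac33+\frac36+\frac3{144}+\frac1{16}=\frac1{12},
  \qquad
  \chi^{\orb}(\PP^2,D_H)=9-\frac{18}2+\frac{12}{16}=\frac34 .
\]
The degrees of $K_{\PP^2}+D_Q$ and $K_{\PP^2}+D_H$ are $\frac12$ and $\frac32$, so
Theorem~\ref{kns} applies to both.
\end{proof}

In the next three propositions, $D$ is a ball quotient divisor on $\PP^2$ with smooth,
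pairwise normal-crossing components.

\begin{proposition}\label{lines}
Every component $C$ of $D$ is a line of weight $2$ or $3$, and contains at least three
singular points of $D$.
\end{proposition}

\begin{proof}
Let $C$ have degree $d$ and weight $b$, so that $C^2=d^2$ and $\chi(C)=3d-d^2$. Since
$t>d^2$, the left side of \eqref{eq:identity} is positive. The right side is $d(3-2d)$.
Hence $d=1$ and $t\ge2$. By \eqref{eq:negative}, $\sum_x(1-1/m_x)>2$, so $C$ contains at
least three singular points. The identity \eqref{eq:identity} now reads
\begin{equation}\label{eq:line}
  \sum_{x\text{ double}}\Big(1-\frac1{m_x}\Big)
  +\sum_{x\text{ triple}}\Big(1-\frac2b+\frac1{m_x}\Big)=2-\frac2b .
\end{equation}
Suppose that $b\ge4$. Two of the triple points together contribute more than $2-4/b$ to
the left side, and any third singular point contributes at least $1/2\ge2/b$. This
contradicts \eqref{eq:line}.
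\end{proof}

With only the weights 2 and 3 left, multiply \eqref{eq:line} by 12. By
Notation~\ref{notation}, the contribution of each type of point and the required total are
as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccc|c}
      & [2,2] & [2,3] & [3,3] & [2,2,2] & [2,2,3] & [2,3,3] & \text{total}\\ \hline
  b=2 & 6     & 8     &       & 3       & 2       & 1       & 12\\
  b=3 &       & 6     & 8     &         & 6       & 5       & 16
\end{array}
\end{equation}

\begin{proposition}\label{quadrilateral}
If some line of $D$ has weight $3$, then $D$ is projectively equivalent to $D_Q$.
\end{proposition}

\begin{proof}
The only way to write 16 as a sum of three or more terms from $\{5,6,8\}$ is $5+5+6$. So
every line of weight 3 has exactly three singular points: two of type $[2,3,3]$, and one at
which it meets only lines of weight 2. It follows that there are exactly three lines of
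weight 3, and that they form a triangle whose vertices $v_1,v_2,v_3$ have type $[2,3,3]$.
Let $L_i$ be the line of weight 2 through $v_i$. It is not a side, so it contains no other
vertex.

Let $x$ be the third singular point on the side $v_2v_3$. Every line of $D$ meets this
side, and so passes through $v_2$, $v_3$ or $x$. Hence $x\in L_1$, and $D$ consists of the
three sides, the lines $L_1,L_2,L_3$, and possibly one extra line of weight 2 through $x$.
Neither $L_2$ nor $L_3$ contains $x$.

Now apply \eqref{eq:table} to $L_1$. The vertex $v_1$ contributes 1. The point $x$
contributes 2 if the extra line is present, and 8 if not. The intersections with $L_2$ and
$L_3$ contribute 3 if they coincide, and $6+6$ if not. The total is 12 only for $1+8+3$. So
there is no extra line, and $L_1,L_2,L_3$ meet at a point, which lies on no side. Sending
$v_1,v_2,v_3$ to the coordinate points and this point to $(1:1:1)$ carries $D$ to $D_Q$.
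\end{proof}

\begin{proposition}\label{hesse}
If every line of $D$ has weight $2$, then $D$ is projectively equivalent to $D_H$.
\end{proposition}

\begin{proof}
First, $D\ne0$. Otherwise Lemma~\ref{local} would make $\BB^2$ an unramified covering of
the compact, simply connected surface $\PP^2$. Take a line of $D$ with $s$ double points
and $t$ triple points. Then $6s+3t=12$ by \eqref{eq:table}, while \eqref{eq:negative} gives
$(1-t)/2+t/4<0$, that is, $t>2$. Thus $s=0$ and $t=4$ on every line. So $D$ has
$1+2\cdot4=9$ lines, $9\cdot4/3=12$ triple points, and no double points.

Such an arrangement is known to be the dual Hesse arrangement \cite{LW}. For completeness,
here is the standard argument with 3-nets (cf.\ \cite{Yuz}). Fix a triple point $P$. The
three lines through $P$ contain ten of the triple points; call the other two $Q$ and $R$.
Each of the remaining six lines meets these three in three distinct points, so its fourth
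triple point is $Q$ or $R$. The nine lines therefore split into three pencils of three,
centred at $P$, $Q$ and $R$, and no line contains two centres. The third line through the
intersection of a line of the first pencil and a line of the second must belong to the
third pencil.

If $P,Q,R$ are not collinear, choose coordinates in which the pencils are
\[
  z_0=\alpha z_1\ \ (\alpha\in A),\qquad z_1=\beta z_2\ \ (\beta\in B),\qquad
  z_0=\gamma z_2\ \ (\gamma\in E),
\]
for three-element sets $A,B,E\subset\CC^*$. Rescale so that $1\in A\cap B$. The incidence
condition says $AB\subseteq E$. Hence $A=B=E$, and this set is closed under multiplication.
It is therefore the group of cube roots of unity, and $D=D_H$.

If $P,Q,R$ are collinear, put their line at infinity and write the pencils as $u=\alpha$,
$v=\beta$ and $u+v=\gamma$. The same argument produces a subgroup of order 3 in $(\CC,+)$,
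which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The ``if'' direction is Proposition~\ref{examples}. For the converse,
Proposition~\ref{lines} shows that $D$ is an arrangement of lines with weights in
$\{2,3\}$. Proposition~\ref{quadrilateral} identifies it with $D_Q$ if the weight 3 occurs,
and Proposition~\ref{hesse} identifies it with $D_H$ otherwise.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHH} G.~Barthel, F.~Hirzebruch and T.~H\"ofer,
\emph{Geradenkonfigurationen und Algebraische Fl\"achen},
Aspects of Mathematics D4, Vieweg, 1987.

\bibitem{CGG} B.~Claudon, P.~Graf and H.~Guenancia,
Equality in the Miyaoka--Yau inequality and uniformization of non-positively curved klt
pairs, \emph{C. R. Math.} 362 (2024), no.~S1, 55--81.

\bibitem{DM} P.~Deligne and G.~D.~Mostow,
Monodromy of hypergeometric functions and non-lattice integral monodromy,
\emph{Publ. Math. IH\'ES} 63 (1986), 5--89.

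\bibitem{Hof} T.~H\"ofer,
\emph{Ballquotienten als verzweigte \"Uberlagerungen der projektiven Ebene},
dissertation, Bonn, 1985.

\bibitem{Hol} R.-P.~Holzapfel,
\emph{Ball and Surface Arithmetics}, Aspects of Mathematics E29, Vieweg, 1998.

\bibitem{Kob} R.~Kobayashi,
Uniformization of complex surfaces,
\emph{Adv. Stud. Pure Math.} 18-II (1990), 313--394.

\bibitem{KNS} R.~Kobayashi, S.~Nakamura and F.~Sakai,
A numerical characterization of ball quotients for normal surfaces with branch loci,
\emph{Proc. Japan Acad. Ser. A} 65 (1989), 238--241.

\bibitem{LW} M.~Lampa-Baczy\'nska and D.~W\'ojcik,
On the dual Hesse arrangement, 2019.

\bibitem{NM} R.~Nakano and H.~Matsukawa,
Seven ordered points and the nonexistence of arithmetic ball quotient compactifications,
arXiv:2610.23227 (2026).

\bibitem{Pan} D.~Panov,
Polyhedral K\"ahler manifolds, \emph{Geom. Topol.} 13 (2009), 2205--2252.

\bibitem{Poi} H.~Poincar\'e,
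Th\'eorie des groupes fuchsiens, \emph{Acta Math.} 1 (1882), 1--62.

\bibitem{ST} G.~C.~Shephard and J.~A.~Todd,
Finite unitary reflection groups, \emph{Canad. J. Math.} 6 (1954), 274--304.

\bibitem{Tan} Tan,
The complex projective plane as a ball quotient, arXiv:2607.18710 (2026).

\bibitem{Yuz} S.~Yuzvinsky,
Realization of finite abelian groups by nets in $\PP^2$,
\emph{Compos. Math.} 140 (2004), 1614--1624.

\end{thebibliography}

\end{document}
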